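\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mac}{\mathfrak{S}_\omega}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\dis}{\mathrm{dis}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
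\DeclareMathOperator{\range}{Range}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Second Order Spectrum: Exact Rates and Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine when, and how fast, the second order spectra of a bounded or unbounded normal operator converge. At a real isolated eigenvalue the error equals the smallest available residual, up to an explicit correction with sharp dependence on the multiplicity. At the non-real eigenvalues covered by Strauss's linear estimate the error is in fact quadratic. We find the exact range of validity of the linear estimate and describe all possible limits of second order spectra. This answers a question of Shargorodsky.
\end{abstract}
\maketitle

\section{Introduction}
In what follows $A$ is a normal operator, not necessarily bounded, in a separable infinite-dimensional Hilbert space $\cH$, and $E$ is its spectral measure. We regard $\sigma(A)$ and $\sigma_\ess(A)$ as subsets of the Riemann sphere, adding $\infty$ to both when $A$ is unbounded. We put $\Sigma=\sigma(A)\cup\sigma(A^*)$ and $\cL(\{\lambda,\overline\lambda\})=\range E(\{\lambda,\overline\lambda\})$. Let $\cG$ be $\Dom(A)$ with the inner product $\langle u,v\rangle_A=\langle Au,Av\rangle+\langle u,v\rangle$, and let
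\[
\delta_A(\cM,\cL)=\sup\{\dist_A[u,\cL]:u\in\cM,\ \|u\|_A=1\}.
\]
The gap in the norm of $\cH$ is written $\delta(\cM,\cL)$. Trial spaces $\cL\subset\cG$ are always finite-dimensional, and $(\cL_n)\in\Lambda(A)$ means that $\dist_A[u,\cL_n]\to0$ for each $u\in\cG$.

Finite sections of $A$ may have spurious eigenvalues. The following alternative originates with Davies \cite{da}. It was developed for self-adjoint operators in \cite{lesh,shar} and extended to normal operators by Strauss \cite{str}.

\begin{definition}
Let $q_z(u,v)=\langle(A-z)u,(A-\overline z)v\rangle$. The second order spectrum $\Spec_2(A,\cL)$ consists of those $z\in\C$ for which $q_z$ is degenerate on $\cL$. Its points are counted with their multiplicities as zeros of the determinant of $q_z$ on $\cL$, a polynomial of degree $2\dim\cL$.
\end{definition}

Let $\lambda\in\sigma_\dis(A)$, $(\cL_n)\in\Lambda(A)$ and
\[
\varepsilon_n=\delta_A(\cL(\{\lambda,\overline\lambda\}),\cL_n).
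\]
For self-adjoint $A$ the second order spectra approximate $\lambda$ with error $\cO(\varepsilon_n^{1/2})$ (see \cite{bo,bo2,boho,bost}). The best estimate known to us is
\begin{equation}\label{old}
\dist[\lambda,\Spec_2(A,\cL_n)]=\cO(\varepsilon_n)\qquad\text{if }\lambda\notin\cQ
\end{equation}
(see \cite[Theorem 4.9]{str}). Here $\cQ$ is a region determined by $\sigma_\ess(A)$, which we recall in Section 2. The estimate holds for bounded normal operators, and it is extended in \cite[Section 6]{str} to operators with a real resolvent point. Eigenspaces converge at the same rate.

Less is known inside $\cQ$. Shargorodsky \cite{shar2} constructed self-adjoint operators whose second order spectra miss part of the essential spectrum. In his examples the limit meets every component of the spectrum, and he asked whether it can be disjoint from the spectrum.

In Section 2 we transfer the problem to the unit disc. In Section 3 we linearise it by a factorisation and prove the matrix estimates that we need. Section 4 improves \eqref{old} in two ways. For a real isolated eigenvalue of multiplicity $m$, at distance $d$ from the rest of the spectrum, Theorem \ref{real} gives for \emph{every} trial space
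\[
\left|\frac1{\dist[\lambda,\Spec_2(A,\cL)]}-\frac1r\right|\le\frac{\frac2\pi\log m+7}{d},\qquad r=\min_{u\in\cL\setminus\{0\}}\frac{\|(A-\lambda)u\|}{\|u\|}>0.
\]
The term $\frac2\pi\log m$ is sharp. For non-real $\lambda\notin\cQ$, Theorem \ref{quad} replaces $\cO(\varepsilon_n)$ by $\cO(\varepsilon_n^2)$, which is also sharp. Neither result needs boundedness or a real resolvent point.

In Section 5 we describe all possible limits of $\Spec_2(A,\cL_n)$ for any given $A$ (Theorem \ref{limit}). The description depends on a condition involving the Macaev ideal, and it answers Shargorodsky's question affirmatively. In the final section we decide when the hypothesis $\lambda\notin\cQ$ can be dropped. For $\lambda\in\cQ$ with $\overline\lambda\notin\sigma_\ess(A)$, the estimate \eqref{old} holds for all trial sequences if and only if $\sigma(A)$ lies on one circle or line orthogonal to $\R$ (Theorem \ref{range}).

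\section{Geometric Preliminaries}
Define
\begin{gather*}
t(z,\zeta)=\frac{(\zeta-z)(\overline\zeta-z)}{1+|\zeta|^2},\qquad t(z,\infty)=1,\qquad \kappa(\zeta)=t(i,\zeta),\\
\chi(z)=\frac{z-i}{z+i},\qquad \xi(w)=\frac{2w}{1+|w|^2}.
\end{gather*}
We have $\kappa(\overline\zeta)=\kappa(\zeta)$. On the closed upper half-plane, including $\infty$, the map $\kappa=\xi\circ\chi$ is a homeomorphism onto the closed unit disc; it is the passage to Klein's model of the hyperbolic plane. The preimages of chords are the circles and lines orthogonal to $\R$, which we call \emph{orthogonal circles}.

Let $N=\kappa(A)$, acting in $\cG$. This is a normal contraction with $\sigma(N)=\kappa(\sigma(A))$ and $\sigma_\ess(N)=\kappa(\sigma_\ess(A))$. Set
\[
\cK=\conv\sigma_\ess(N),\qquad \cQ=\kappa^{-1}(\cK),\qquad p(w,N)=N-2w+w^2N^*.
\]
Let $\Omega(\cL)$ be the set of $w$ with $|w|\le1$ for which the compression of $p(w,N)$ to $\cL$ is singular.

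\begin{lemma}\label{geo}
\begin{enumerate}
\item[(i)] $\Omega(\cL)=\{\chi(z):z\in\Spec_2(A,\cL),\ \Im z\ge0\}$.
\item[(ii)] A point $z\in\C$ belongs to $\cQ$ if and only if $0\in\conv t(z,\sigma_\ess(A))$.
\item[(iii)] If $\|x\|_A=1$, then $\Spec_2(A,\C x)=\kappa^{-1}(\langle Nx,x\rangle_A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The spectral theorem gives $q_z(u,v)=\langle t(z,A)u,v\rangle_A$, and expanding shows that
\[
p(\chi(z),\kappa(\zeta))=-4(z+i)^{-2}\,t(z,\zeta).
\]
Also $\langle p(1,N)u,u\rangle_A=-4\|u\|^2$, so $1\notin\Omega(\cL)$. This proves (i). For $|w|\le1$ the map $\nu\mapsto p(w,\nu)$ is real-affine, and its only zero in the closed disc is $\xi(w)$. Together with symmetry about $\R$, this proves (ii) and (iii).
\end{proof}

By (ii), $\cQ$ is the set $\cQ(\sigma_\ess(A))$ of \cite{str} when $A$ is bounded. We shall use two normalisations. First, replacing $A$ by $(A-\alpha)/\beta$, with $\alpha\in\R$ and $\beta>0$, transforms $\Sigma$, $\cQ$ and the second order spectra by the same affine map, and gives $\cG$ an equivalent norm. Thus any non-real conjugate pair can be moved to $\pm i=\kappa^{-1}(0)$. Second, replacing $N$ by $e^{i\theta}N$ or by $N^*$ rotates or reflects both $\cK$ and $\Omega(\cL)$.

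The Macaev ideal $\Mac$ consists of the compact operators $K$ whose singular values satisfy $\sum_j s_j(K)/j<\infty$.

\begin{definition}
We call $A$ \emph{thin} if $\cK$ is a single point, or if
\[
\big(\alpha A^*A+\beta(A+A^*)+\gamma\big)(I+A^*A)^{-1}\in\Mac\quad\text{for some }(\alpha,\beta,\gamma)\in\R^3\setminus\{0\}.
\]
\end{definition}

Thinness is unaffected by the normalisations. The second alternative says that $\ell(N)\in\Mac$ for a non-zero real-affine function $\ell:\C\to\R$, and then $\ell$ vanishes on $\cK$. So the essential spectrum of a thin operator lies on one orthogonal circle. Unitary operators are thin. A self-adjoint operator with at least three points of essential spectrum is not.

We call subspaces $\cM_1,\cM_2\subset\cG$ \emph{decoupled} if $\cM_2$ is orthogonal in $\cG$ to $\cM_1+N\cM_1+N^*\cM_1$, and we use the same word for vectors. For decoupled trial spaces, $\Omega(\cM_1\oplus\cM_2)=\Omega(\cM_1)\cup\Omega(\cM_2)$.

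\begin{lemma}\label{dec}
Let $\eta>0$.
\begin{enumerate}
\item[(i)] Let $N'$ be the restriction of $N$ to a reducing subspace $\cG'$, and let $\cE\subset\cG'$ be finite-dimensional. There are mutually decoupled unit vectors $x_1,\dots,x_k\in\cG'$ such that $\delta_A(\cE,\Span\{x_j\})\le\eta$, and each $\langle Nx_j,x_j\rangle_A$ lies in $\conv\sigma(N')$ and within $\eta$ of $\sigma(N')$.
\item[(ii)] If $\nu\in\cK$ and $\dim\cF<\infty$, there is a unit vector $y$, decoupled from $\cF$, with $|\langle Ny,y\rangle_A-\nu|<\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Represent $N'$ as a direct sum of multiplications by the independent variable in spaces $L^2(\mu_l)$. In finitely many of the summands take the normalised indicator functions of the non-null cells of a sufficiently fine partition.

(ii) Write $\nu=\sum c_l\nu_l$ as a convex combination of distinct points of $\sigma_\ess(N)$. Small disjoint discs about the $\nu_l$ have infinite-dimensional spectral subspaces, which therefore contain unit vectors $y_l$ decoupled from $\cF$. Take $y=\sum\sqrt{c_l}\,y_l$.
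\end{proof}

\section{Linearisation}
\subsection{Factorisation}
We use the following classical theorem (see \cite{krla} and \cite[Chapter 12]{glr}). If $H$ and $B$ are Hermitian matrices and $z^2-2zH+B$ is positive definite for all real $z$, then it equals $(z-Z^*)(z-Z)$ for a matrix $Z$ with spectrum in the open upper half-plane. Pencils of this form also underlie the construction in \cite{shar2}.

\begin{lemma}\label{fact}
Give $\cL$ the inner product of $\cH$. There is an operator $Z$ on $\cL$ with $\Im Z\ge0$ and
\[
q_z(u,v)=\langle(Z-z)u,(Z-\overline z)v\rangle\qquad(u,v\in\cL,\ z\in\C).
\]
Consequently $\Spec_2(A,\cL)$ consists of the eigenvalues of $Z$ and their conjugates, with multiplicity.
\end{lemma}
\begin{proof}
The form $q_z$ is represented by $z^2-2zH+B$, where $H$ is the compression of $(A+A^*)/2$ and $\langle Bu,u\rangle=\|Au\|^2$. Since $\|A^*u\|=\|Au\|$, we have $H^2\le B$. For $\eta>0$ factorise $z^2-2zH+B+\eta$ as above. Then $Z=H+iK$ with $K$ Hermitian, and $Z^*Z=B+\eta$. With $v=e^{isZ}u$ we obtain
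\[
\frac{d}{ds}\langle Kv,v\rangle=i\langle(KZ-Z^*K)v,v\rangle=-\langle(K^2+Z^*Z-H^2)v,v\rangle\le0.
\]
As $v\to0$ when $s\to+\infty$, it follows that $K\ge0$. The matrices $Z$ remain bounded as $\eta\to0$, and any limit point has the required properties.
\end{proof}

Suppose that $W:\C^n\to\cG$ and a matrix $X$ satisfy
\begin{equation}\label{model}
W^*W=I+X^*X,\qquad W^*NW=2X.
\end{equation}
Then
\begin{equation}\label{pencil}
W^*p(w,N)W=2(I-wX^*)(X-w).
\end{equation}

\begin{lemma}\label{cayley}
Every trial space $\cL$ is the range of a map $W$ satisfying \eqref{model} with $\|X\|\le1$ and $\sigma(X)=\Omega(\cL)$.
\end{lemma}
\begin{proof}
Identify $(\cL,\langle\cdot,\cdot\rangle)$ with $\C^n$, and put $X=\chi(Z)$ and $W=\sqrt2(Z+i)^{-1}$. Then $X$ is a contraction with spectrum $\Omega(\cL)$. For $v=(Z+i)u$ we have
\[
\|v\|^2+\|Xv\|^2=2\|Zu\|^2+2\|u\|^2=2\|u\|_A^2,\qquad \langle Xv,v\rangle=q_i(u,u)=\langle Nu,u\rangle_A.\qedhere
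\]
\end{proof}

The next lemma goes in the opposite direction.

\begin{lemma}\label{realise}
Let $a<b$ be real points of $\cK$, let $X$ be an $n\times n$ matrix with spectrum in the open unit disc, and let $W_0:\C^n\to\cG$ be linear. Put
\[
R=I+X^*X-W_0^*W_0,\qquad S=2X-W_0^*NW_0,
\]
and suppose that $S=S^*$ and $aR\le S\le bR$. Let $\dim\cF<\infty$ and $\eta>0$. Then there is a map $W_1$, with range decoupled from $\cF$, such that for $\cL=\range(W_0+W_1)$ the Hausdorff distance between $\Omega(\cL)$ and $\sigma(X)$ is less than $\eta$, and
\begin{equation}\label{close}
\dist_A[x,\cL]^2\le1-\frac{|\langle W_0u,x\rangle_A|^2}{1+\|Xu\|^2}\qquad\text{for all unit vectors }x\in\cF,\ u\in\C^n.
\end{equation}
\end{lemma}
\begin{proof}
The matrices $F_a=(bR-S)/(b-a)$ and $F_b=(S-aR)/(b-a)$ are non-negative, with $F_a+F_b=R$ and $aF_a+bF_b=S$. Lemma \ref{dec}(ii) provides isometries $U_a,U_b:\C^n\to\cG$ whose $2n$ columns are decoupled from each other and from $\cF+\range W_0$, and for which $U_a^*NU_a-a$ and $U_b^*NU_b-b$ are arbitrarily small. Put $W_1=U_aF_a^{1/2}+U_bF_b^{1/2}$ and $W=W_0+W_1$. The first identity in \eqref{model} then holds exactly, and the second up to an arbitrarily small error. Hurwitz's theorem and \eqref{pencil} give the assertion about $\Omega(\cL)$. Projecting $x$ onto $Wu$ gives \eqref{close}.
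\end{proof}

\subsection{Triangular Matrices}
For an integer $k\ge1$ let $\theta_j=(2j-1)\pi/k$. Then
\begin{equation}\label{cot}
i\sgn r=\frac1k\sum_{j=1}^k\cot(\theta_j/2)\,e^{ir\theta_j}\qquad(r\in\mathbb Z,\ |r|<k).
\end{equation}
Indeed, the right side vanishes at $r=0$, and its increment from $r-1$ to $r$ is $\frac ik\sum_j(e^{ir\theta_j}+e^{i(r-1)\theta_j})$. This equals $i$ for $r=0,1$ and zero for the other relevant $r$.

Split the indices of a square matrix $B$ into $k$ consecutive intervals, with coordinate projections $\Delta_p$, and put $\widetilde B=\sum_{p,q}i\sgn(q-p)\Delta_pB\Delta_q$. By \eqref{cot}, $\widetilde B=k^{-1}\sum_j\cot(\theta_j/2)U_j^*BU_j$, where $U_j=\sum_qe^{iq\theta_j}\Delta_q$ is unitary. Since $\cot x\le1/x$ on $(0,\pi/2]$, we recover the known bound (see \cite{math,pok3})
\begin{equation}\label{trunc}
\|\widetilde B\|\le\gamma_k\|B\|,\qquad\gamma_k=\tfrac2\pi\log k+\tfrac4\pi.
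\end{equation}
If $T$ is upper triangular and $B=\Im T$, then $\Re T-\sum_p\Delta_p(\Re T)\Delta_p=\widetilde B$.

The next lemma is a variant of Kahan's theorem on nearly Hermitian matrices \cite{kah1,kah2}. The point is that the size of the matrix is replaced by the number of its large singular values. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and
\[
\Gamma(m)=\tfrac2\pi\log m+7.
\]

\begin{lemma}\label{kahan}
Let $T$ be a square matrix with $\Re T\ge0$ and $\|\Im T\|\le1$, having at most $m\ge1$ singular values greater than $1$. Order its eigenvalues so that $|\mu_1|\ge|\mu_2|\ge\cdots$. Then $\big|s_j(T)-|\mu_j|\big|\le\Gamma(m)$ for all $j$.
\end{lemma}
\begin{proof}
Take $T$ upper triangular. Let $g_1\ge g_2\ge\cdots$ be the eigenvalues of $G=\Re T$. The min-max principle gives $g_j\le s_j(T)\le g_j+1$, so at most $m$ of the $g_j$ exceed $1$.

Run through the indices from left to right, closing an interval as soon as the corresponding diagonal block of $G$ has norm greater than $3$. This gives $l$ closed intervals and possibly a remainder. Choose a unit vector $u_p$ supported in the $p$th closed interval with $\langle Gu_p,u_p\rangle>3$. The compression $T'$ of $T$ to $\Span\{u_p\}$ is upper triangular. Hence $\Re T'=D+S$, where $D>3$ is diagonal and $\|S\|_2^2\le\|\Im T'\|_2^2\le l$. At most $l/4$ eigenvalues of $S$ lie in $(-\infty,-2]$, so $G>1$ on a subspace of dimension at least $3l/4$. Therefore $l\le4m/3$.

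Now detach the last index from each closed interval. We obtain at most $2l+1\le4m$ intervals, each of which is a single index or carries a block of $G$ of norm at most $3$. By \eqref{trunc}, $G$ is within $\gamma_{4m}$ of its block diagonal part. Since $G\ge0$, that part is within $3$ of the diagonal of $G$. Let $h_1\ge h_2\ge\cdots$ be the diagonal entries of $G$, that is, the numbers $\Re\mu_j$ rearranged. Weyl's inequality gives $|g_j-h_j|\le\gamma_{4m}+3$, and $h_j\le|\mu_j|\le h_j+1$. Thus $\big|s_j(T)-|\mu_j|\big|\le\gamma_{4m}+4\le\Gamma(m)$.
\end{proof}

The next two lemmas are matrix forms of Macaev's theorem on triangular truncation and of its converse (see \cite[Chapter III]{gk}). We prove the versions that we need. In both, $(\beta_j)$ is a non-increasing sequence of non-negative numbers.

\begin{lemma}\label{mac}
Let $\sum\beta_j/j<\infty$ and $r>0$. There is a constant $M$ such that $\|(X-w)^{-1}\|\le M$ whenever $X$ is a square matrix with $s_j(\Im X)\le\beta_j$ for all $j$ and $\dist[w,\sigma(X)]\ge r$.
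\end{lemma}
\begin{proof}
Let $\cT(K)$ denote the strictly upper triangular part of a Hermitian matrix $K$. Suppose first that $\|K\|\le1$ and that the projection $\Pi$ onto $\range K$ has rank at most $k$. Split the indices into at most $k+1$ intervals with $\operatorname{tr}(\Pi\Delta_p)\le2$. Then $\|\Delta_pK\Delta_p\|_2\le\sqrt2$, and the part of $K$ above the diagonal blocks is $\frac12(K-\sum\Delta_pK\Delta_p-i\widetilde K)$. So \eqref{trunc} gives $\|\cT(K)\|\le C\sum_{j\le k}1/j$ with an absolute constant $C$. A general $K$ equals $\sum_k(s_k(K)-s_{k+1}(K))K_k$, where $K_k$ is a Hermitian contraction of rank at most $k$. Hence $\|\cT(K)\|\le C\sum_js_j(K)/j$.

Fix $k$ with $4C\sum_j\beta_{j+k}/j\le r$. Take $X$ upper triangular, of size $n$, and write $\Im X=K'+K''$, where $K'$ carries the $k$ eigenvalues of largest modulus. Then $X-w=Y+2i\cT(K')$, where $Y=D+2i\cT(K'')$ and $D$ is diagonal with $\|D^{-1}\|\le1/r$. Thus $\|Y^{-1}\|\le2/r$ and $X-w=Y(I+V)$, where $V$ is strictly upper triangular and $\|V\|_2\le4\sqrt k\beta_1/r$. Since $\det(I+V)=1$ and $\|I+V\|_2^2=n+\|V\|_2^2$, the arithmetic-geometric mean inequality gives Carleman's bound
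\[
\|(I+V)^{-1}\|=\prod_{j<n}s_j(I+V)\le\exp\big(\tfrac12(1+\|V\|_2^2)\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{nonmac}
Let $\sum\beta_j/j=\infty$ and $c>0$. There is a matrix $V=H+iK$ with $H=H^*$ and $K\ge0$, such that $\|H\|=1\in\sigma(H)$, $s_j(K)\le c\beta_j$ for all $j$, and the spectral radius of $V$ is at most $c\beta_1$.
\end{lemma}
\begin{proof}
For $n=4J$ define $n\times n$ matrices by
\[
K_{pq}=\frac1n\sum_{j=1}^J\beta_je^{2\pi ij(p-q)/n},\qquad H_{pq}=i\sgn(q-p)K_{pq}.
\]
The eigenvalues of $K$ are $\beta_1,\dots,\beta_J$ and $0$, and $H+iK$ is upper triangular with diagonal entries $iK_{pp}$. By \eqref{cot} with $k=n$, the vector $(e^{i\pi q/n})_{q=1}^n$ is an eigenvector of $H$ with eigenvalue
\[
\frac1n\sum_{j=1}^J\beta_j\cot\frac{(2j-1)\pi}{2n}\ge\frac14\sum_{j=1}^J\frac{\beta_j}j,
\]
where we used $x\cot x\ge\pi/4$ on $(0,\pi/4]$. Choose $J$ so that $\|H\|\ge1/c$, and take $V=(\pm H+iK)/\|H\|$ with the appropriate sign.
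\end{proof}

\section{Convergence Rates}
\subsection{Real Eigenvalues}
Let $\lambda\in\R$ be an isolated point of $\sigma(A)$, of finite or infinite multiplicity, and let $0<d\le\dist[\lambda,\sigma(A)\setminus\{\lambda\}]$. Given $\cL$, let $r_1\le r_2\le\cdots$ be the singular values of $(A-\lambda)|_\cL$ in the norm of $\cH$. Let $z_1,z_2,\dots$ be the eigenvalues of $Z$, in order of increasing distance from $\lambda$. Thus the pairs $z_j,\overline z_j$ make up $\Spec_2(A,\cL)$. Let $\cM_j$ be a $j$-dimensional invariant subspace on which $Z$ has the eigenvalues $z_1,\dots,z_j$.

\begin{theorem}\label{real}
Let $\cL$ be any trial space and $m=\min\{\dim\ker(A-\lambda),\dim\cL\}$. Then $z_j=\lambda$ if and only if $r_j=0$, and for all other $j$
\[
\left|\frac1{|z_j-\lambda|}-\frac1{r_j}\right|\le\frac{\Gamma(m)}d.
\]
If $2\Gamma(m)r_j<d$, then $\delta(\cM_j,\ker(A-\lambda))\le r_j/(d-2\Gamma(m)r_j)$.
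\end{theorem}
\begin{proof}
By Lemma \ref{fact}, for $u\in\cL$,
\[
\|(Z-\lambda)u\|=\|(A-\lambda)u\|,\qquad\Re\langle(Z-\lambda)u,u\rangle=\Re\langle(A-\lambda)u,u\rangle.
\]
Since $\Im Z\ge0$, the subspace $\ker(Z-\lambda)=\cL\cap\ker(A-\lambda)$ reduces $Z$. This proves the first assertion. Passing to the orthogonal complement, we may assume that $Z-\lambda$ is invertible.

Put $T=id(Z-\lambda)^{-1}$. Then $\Re T\ge0$. For $v=(Z-\lambda)u$ we have
\[
|\Im\langle Tv,v\rangle|=d\,|\Re\langle(A-\lambda)u,u\rangle|\le\|(A-\lambda)u\|^2=\|v\|^2,
\]
because $d|\zeta-\lambda|\le|\zeta-\lambda|^2$ on $\sigma(A)$. The singular values of $T$ are $d/r_j$. At most $m$ of them exceed $1$, since $\|(A-\lambda)u\|\ge d\|u\|$ on $\ker(A-\lambda)^\perp$. Lemma \ref{kahan} now gives the first estimate.

The restriction of $T$ to $\cM_j$ also satisfies the hypotheses of Lemma \ref{kahan}. Its smallest singular value is therefore at least $d/|z_j-\lambda|-\Gamma(m)\ge d/r_j-2\Gamma(m)$. The last assertion follows from $d\dist[u,\ker(A-\lambda)]\le\|(A-\lambda)u\|$.
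\end{proof}

For a sequence of trial spaces we write $z_{n,j}$ and $r_{n,j}$.

\begin{corollary}\label{angles}
Let $(\cL_n)\in\Lambda(A)$. If $\lambda$ has finite multiplicity $m$, and $\vartheta_{n,1}\le\dots\le\vartheta_{n,m}$ are the principal angles in $\cG$ between $\ker(A-\lambda)$ and $\cL_n$, then
\[
|z_{n,j}-\lambda|=r_{n,j}\big(1+\cO(r_{n,j})\big)\asymp\sin\vartheta_{n,j}\qquad(1\le j\le m).
\]
If $\lambda$ has infinite multiplicity, then $\dist[\lambda,\Spec_2(A,\cL_n)]=\cO(r_{n,1})$ provided that $\limsup r_{n,1}\log\dim\cL_n<\pi d/2$.
\end{corollary}
\begin{proof}
We have $\|(I-E(\{\lambda\}))u\|_A\asymp\|(A-\lambda)u\|$ and $\|u\|_A\asymp\|u\|+\|(A-\lambda)u\|$. By the min-max principle, $\sin\vartheta_{n,j}\asymp r_{n,j}/(1+r_{n,j})$, and this tends to zero. The remaining statements follow from Theorem \ref{real}.
\end{proof}

Thus the error is governed, from above and below, by the smallest principal angle. The estimate \eqref{old} uses the largest, since $\varepsilon_n=\sin\vartheta_{n,m}$. The following example, built from the triangular Toeplitz matrices of \cite{kah1,shar2}, shows that $\Gamma(m)$ is optimal up to an additive constant.

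\begin{example}
Let $A$ be self-adjoint with spectrum $\{-1,0,1\}$, where $0$ has multiplicity $m$ and $\pm1$ have infinite multiplicity. The function $f(w)=1+\frac2\pi\log\frac2{1-w}$ satisfies $\Re f\ge1$ and $|\Im f|\le1$ in the unit disc. If $J$ is the $m\times m$ nilpotent Jordan block, the Toeplitz matrix $T=f(J)$ therefore has $\Re T\ge1$ and $\|\Im T\|\le1$. For $Z=iT^{-1}$ we get $\|Z\|\le1$ and $\Re Z=Z^*(\Im T)Z$. Hence
\[
F_{\pm1}=\tfrac12(Z^*Z\pm\Re Z)\ge0,\qquad F_0=I-Z^*Z\ge0.
\]
Choose isometries $U_j:\C^m\to\ker(A-j)$ and let $\cL$ be the range of the isometry $\sum_jU_jF_j^{1/2}$. On $\cL$ the form $q_z$ is represented by $(z-Z^*)(z-Z)$, so $\Spec_2(A,\cL)=\{\pm i/f(0)\}$. Testing $T$ on the constant vector gives
\[
\frac1{r_1}-\frac1{|z_1|}=\|T\|-f(0)\ge\frac2\pi\sum_{k=1}^{m-1}\frac{m-k}{mk}\ge\frac2\pi(\log m-1).
\]
\end{example}

\subsection{Non-real Eigenvalues}
The next theorem applies to every point outside $\cQ$. The count of multiplicities is known in the settings of \cite{bost,str}. The gain in order comes from the duality argument of Galerkin theory (see \cite{baos}).

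\begin{theorem}\label{quad}
Let $(\cL_n)\in\Lambda(A)$, $\lambda\in\C\setminus\cQ$ and $m=\dim\cL(\{\lambda,\overline\lambda\})\ge0$. There are $r,C>0$ such that, for all large $n$, the disc $|z-\lambda|<r$ contains exactly $m$ points of $\Spec_2(A,\cL_n)$ if $\lambda\notin\R$, and exactly $2m$ if $\lambda\in\R$. Each of them satisfies
\[
|z-\lambda|\,|z-\overline\lambda|\le C\varepsilon_n^2.
\]
In particular, $\dist[\lambda,\Spec_2(A,\cL_n)]=\cO(\varepsilon_n^2)$ for every non-real $\lambda\in\sigma(A)\setminus\cQ$.
\end{theorem}
\begin{proof}
We work in $\cG$. Let $P_n$ be the orthogonal projection onto $\cL_n$, and put
\[
\Pi=E(\{\lambda,\overline\lambda\}),\qquad T(z)=t(z,A)(I-\Pi)+\Pi,\qquad T_n(z)=P_nT(z)|_{\cL_n}.
\]
Neither $\lambda$ nor $\overline\lambda$ lies in $\sigma_\ess(A)$, so $m<\infty$ and $T(\lambda)$ is invertible. By Lemma \ref{geo}(ii) there are $\theta\in\R$, $c>0$ and a compact operator $K$ with $\Re(e^{i\theta}T(\lambda))\ge c+K$.

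Suppose that $T_n(\lambda)u_n\to0$ along a subsequence, for unit vectors $u_n\in\cL_n$. Every weak limit point of $(u_n)$ lies in $\ker T(\lambda)$, so $u_n\to0$ weakly. Then $\liminf\Re e^{i\theta}\langle T(\lambda)u_n,u_n\rangle_A\ge c$, a contradiction. By norm continuity of $T(z)$, there is therefore an $r>0$ such that $T_n(z)^{-1}$ is uniformly bounded for $|z-\lambda|\le r$ and large $n$. If $\lambda\notin\R$ we take $r<|\Im\lambda|$.

Let $\tau(z)=t(z,\lambda)$, so that $t(z,A)=T(z)-(1-\tau(z))\Pi$. Let $R_n(z)=\Pi T_n(z)^{-1}P_n$, acting on $\range\Pi$. Sylvester's determinant identity gives
\[
\det\big(P_nt(z,A)|_{\cL_n}\big)=\det T_n(z)\,\det\big(\tau(z)I+(1-\tau(z))(I-R_n(z))\big).
\]
For unit vectors $\phi,\psi\in\range\Pi$ we have $T(z)\phi=\phi$ and $T(z)^*\psi=\psi$. Put $\phi_n=T_n(z)^{-1}P_n\phi$. Then $P_nT(z)(\phi-\phi_n)=0$, so
\[
\phi_n-P_n\phi=T_n(z)^{-1}P_nT(z)(\phi-P_n\phi),
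\]
and $\|\phi-\phi_n\|_A=\cO(\varepsilon_n)$. Consequently
\[
\langle(I-R_n(z))\phi,\psi\rangle_A=\langle T(z)(\phi-\phi_n),\psi-P_n\psi\rangle_A=\cO(\varepsilon_n^2)
\]
uniformly in the disc. The last determinant can therefore vanish only where $\tau(z)=\cO(\varepsilon_n^2)$. It converges uniformly to $\tau(z)^m$, and Hurwitz's theorem gives the count.
\end{proof}

The exponent $2$ is best possible, as a modification of \cite[Example 4.8]{str} shows.

\begin{example}
Let $(\phi_j)$ be an orthonormal basis, and let $A\phi_1=i\phi_1$ and $A\phi_j=\phi_j$ for $j\ge2$. Then $\cQ=\{1\}$. Let $\cL_n$ be spanned by $\phi_2,\dots,\phi_{n-1}$ and $(1-\varepsilon_n^2)^{1/2}\phi_1+\varepsilon_n\phi_n$, where $\varepsilon_n\downarrow0$. Then $\Spec_2(A,\cL_n)=\{1,\ \varepsilon_n^2\pm i(1-\varepsilon_n^4)^{1/2}\}$.
\end{example}

\section{The Limit Set}
In this section sets converge in the Hausdorff metric $d_H$ of the Riemann sphere. We say that $(\cL_n)$ \emph{detects} a point if its chordal distance to $\Spec_2(A,\cL_n)$ tends to zero. The corresponding questions for finite sections go back to Pokrzywa \cite{pok1,pok2}, and we claim no novelty for the idea that the Macaev ideal is relevant to them.

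\begin{lemma}\label{meet}
If $(\cL_n)\in\Lambda(A)$, then each neighbourhood of $\cQ$ meets $\Spec_2(A,\cL_n)$ for all large $n$.
\end{lemma}
\begin{proof}
If $\infty\notin\cQ$, then $A$ is bounded, and the second order spectra lie in $|z|\le\|A\|$ because $\|Z\|\le\|A\|$. By Theorem \ref{quad} and compactness, the number of points of $\Spec_2(A,\cL_n)$ outside an open neighbourhood of $\cQ$ therefore stays bounded. The total number $2\dim\cL_n$ tends to infinity.
\end{proof}

\begin{lemma}\label{thin}
Let $(\cL_n)\in\Lambda(A)$. If $A$ is thin, then every point of $\Sigma$ is detected. If $\sigma(A)$ lies on an orthogonal circle and $\lambda$ is a non-real eigenvalue, then $\dist[\lambda,\Spec_2(A,\cL_n)]=\cO(\varepsilon_n)$.
\end{lemma}
\begin{proof}
If $\cK$ is a single point, the first assertion follows from Theorem \ref{quad} and Lemma \ref{meet}. Otherwise we normalise so that $0\in\cK$ and $\Im N\in\Mac$. Take $W_n,X_n$ from Lemma \ref{cayley}. Since $\|W_n\|^2\le2$, \eqref{model} gives $s_j(\Im X_n)\le s_j(\Im N)$.

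Let $\nu=\xi(w)\in\sigma(N)$ with $|w|\le1$. There are unit vectors $u_n=W_nv_n\in\cL_n$ with $\eta_n=\|(N-\nu)u_n\|_A\to0$, and $\|v_n\|^2\ge1/2$. As $p(w,N)=(N-\nu)+w^2(N-\nu)^*$, we have $\|p(w,N)u_n\|_A\le2\eta_n$. If $|w|<1$, then \eqref{pencil} gives
\begin{equation}\label{resid}
\|(X_n-w)v_n\|\le\sqrt2\,\eta_n/(1-|w|).
\end{equation}
If $|w|=1$, then $I-wX_n^*=-w(X_n-w)^*$, and \eqref{pencil} gives $\|(X_n-w)v_n\|^2\le\eta_n$. In either case Lemma \ref{mac} forces $\dist[w,\sigma(X_n)]\to0$.

For the second assertion normalise so that $\kappa(\lambda)=0$ and $N=N^*$. Then $X_n$ is Hermitian. Taking for $u_n$ the normalised projection of an eigenvector onto $\cL_n$, we have $\eta_n=\cO(\varepsilon_n)$. Now \eqref{resid} gives $\dist[0,\sigma(X_n)]\le2\eta_n$.
\end{proof}

When $A$ is not thin, a vector can be approximated without leaving any trace in the second order spectrum.

\begin{lemma}\label{hide}
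Suppose that $A$ is not thin and that $0$ lies in the relative interior of $\cK$. Let $x\in\cG$ be a unit vector with $\langle Nx,x\rangle_A\in\cK$, let $\cF$ be finite-dimensional and decoupled from $x$, and let $\eta>0$. There is a trial space $\cL$, decoupled from $\cF$, with $\dist_A[x,\cL]\le\eta$ and $\Omega(\cL)\subset\{|w|\le\eta\}$.
\end{lemma}
\begin{proof}
Let $b=\langle Nx,x\rangle_A$. If $b=0$, take $\cL=\C x$. Otherwise rotate so that $b>0$, and choose a real $a<0$ in $\cK$. The vectors decoupled from $\cF+\C x$ form a subspace $\cG_0$ of finite codimension. So the compression $B$ of $\Im N$ to $\cG_0$ is not in $\Mac$. Replacing $N$ by $N^*$ if necessary, we may assume that its positive part $B_+$ is not in $\Mac$. There are then orthonormal vectors $y_j\in\cG_0$ with
\[
\langle By_j,y_l\rangle_A=0\quad(j\ne l),\qquad\langle By_j,y_j\rangle_A\ge\beta_j>0,
\]
where $(\beta_j)$ is non-increasing and $\sum\beta_j/j=\infty$. If $B_+$ is compact, take its eigenvectors. If not, choose the $y_j$ inductively in an infinite-dimensional spectral subspace on which $B$ has a positive lower bound.

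Fix a small $\epsilon>0$, and define $-1<w_-<0<w_+<1$ by $\xi(w_-)=a/2$ and $\xi(w_+)=b-\epsilon(b-a)$. There are $\alpha>0$ and $\mu\in(-1,1)$ such that $g(s)=\alpha s/(1-\mu s)$ satisfies $g(\pm1)=w_\pm$. For small $c>0$ take $V=H+iK$ from Lemma \ref{nonmac}, and put $X=g(V)$ and $G=g(H)$. The constants implied below do not depend on $c$, on $j$, or on the size of $V$. We have $X=G+\cO(c)$ and $\sigma(G)\subset[w_-,w_+]$, and the spectral radius of $X$ is $\cO(c)$. Moreover,
\[
\Im X=\alpha(I-\mu V)^{-1}K(I-\mu V^*)^{-1}\ge0,\qquad s_j(\Im X)=\cO(c\beta_j).
\]
Let $e_j$ be orthonormal eigenvectors of $\Im X$ for the eigenvalues $s_j(\Im X)$, and define
\[
Ye_j=\big(2s_j(\Im X)/\langle By_j,y_j\rangle_A\big)^{1/2}y_j.
\]
Then $Y^*(\Im N)Y=2\Im X$ and $\|Y\|^2=\cO(c)$. Let $h$ be a unit vector with $Hh=h$, so that $Gh=w_+h$. Put $\rho=(1-2\epsilon)(1+w_+^2)$ and
\[
W_0u=Yu+\sqrt\rho\,\langle u,h\rangle x.
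\]
In the notation of Lemma \ref{realise}, $S$ is Hermitian and
\begin{align*}
bR-S&=(I+G^2)(b-\xi(G))+\cO(c),\\
S-aR&=(I+G^2)(\xi(G)-a)-(b-a)\rho\,hh^*+\cO(c).
\end{align*}
The leading term in the first line is at least $\epsilon(b-a)$. The leading term in the second line has $h$ as an eigenvector with eigenvalue $\epsilon(b-a)(1+w_+^2)$, and is at least $|a|/2$ on $h^\perp$. So for small $c$ we may apply Lemma \ref{realise}, with $\cF+\C x$ in place of $\cF$. The resulting space $\cL$ is decoupled from $\cF$, and $\Omega(\cL)$ is as close to $\sigma(X)$ as we wish. Finally, \eqref{close} with $u=h$ gives $\dist_A[x,\cL]^2\le2\epsilon+\cO(c)$. Choose first $\epsilon$ and then $c$ sufficiently small.
\end{proof}

\begin{theorem}\label{limit}
Let $F$ be a closed subset of the Riemann sphere. There is a sequence $(\cL_n)\in\Lambda(A)$ with $\Spec_2(A,\cL_n)\to F$ if and only if
\begin{enumerate}
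\item[(i)] $F$ is symmetric about $\R$, $F\setminus\cQ=\Sigma\setminus\cQ$ and $F\cap\cQ\ne\varnothing$; and
\item[(ii)] $F\supset\Sigma$ in the case that $A$ is thin.
\end{enumerate}
The sequence can be chosen increasing.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{quad} and Lemmas \ref{meet} and \ref{thin}. Assume (i) and (ii). We first show that for each finite-dimensional $\cE\subset\cG$ and each $\eta>0$ there is a trial space $\cL$ with
\begin{equation}\label{step}
\delta_A(\cE,\cL)\le\eta,\qquad d_H(\Spec_2(A,\cL),F)\le\eta.
\end{equation}
If $A$ is not thin, the relative interior of $\cK$ lies in the open disc and is dense in $\cK$. Since $F\cap\cQ\ne\varnothing$, we may add to $F$ a conjugate pair, arbitrarily close to $F$, whose image under $\kappa$ is in that relative interior. After normalising we may therefore assume in this case that $\pm i\in F$ and that Lemma \ref{hide} applies.

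Let $\cG'$ be the spectral subspace of $N$ for the set $\cK$. Its orthogonal complement has a basis of eigenvectors, whose eigenvalues form $\kappa(\Sigma\setminus\cQ)$. Choose mutually decoupled unit vectors of three kinds:
\begin{enumerate}
\item[(a)] vectors $x_1,\dots,x_k\in\cG'$ from Lemma \ref{dec}(i), whose span approximates the projection of $\cE$ onto $\cG'$;
\item[(b)] finitely many of the eigenvectors, whose span approximates the projection of $\cE$ onto $\cG'^\perp$ and whose eigenvalues form a fine net in $\kappa(F\setminus\cQ)$;
\item[(c)] finitely many vectors $y$ from Lemma \ref{dec}(ii), for which the numbers $\langle Ny,y\rangle_A$ approximate a fine net in $\kappa(F\cap\cQ)$.
\end{enumerate}
If $A$ is thin, each $\langle Nx_j,x_j\rangle_A$ is close to $\sigma(N)\subset\kappa(F)$. By Lemma \ref{geo}(iii), the span of all these vectors then satisfies \eqref{step}. If $A$ is not thin, replace the spaces $\C x_j$, one at a time, by spaces from Lemma \ref{hide}, taking for $\cF$ the sum of all the other current summands. The new summands approximate the $x_j$ as well as we wish, and contribute only points near $\pm i\in F$. Again \eqref{step} follows.

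It remains to produce an increasing sequence. Let $(e_j)$ be an orthonormal basis of $\cG$. Using \eqref{step}, choose inductively spaces $\cL_n'$ and numbers $0<\eta_n\le\eta_{n-1}/2$ such that:
\begin{itemize}
\item $d_H(\Spec_2(A,\cL_n'),F)\le1/n$;
\item any linear map $\Phi:\cL_n'\to\cG$ with $\|\Phi u-u\|_A\le2\eta_n\|u\|_A$ is injective, and $d_H(\Spec_2(A,\Phi\cL_n'),\Spec_2(A,\cL_n'))\le1/n$;
\item $\delta_A(\cL_n'+\Span\{e_1,\dots,e_n\},\cL_{n+1}')\le\eta_n$.
\end{itemize}
The second condition holds for small $\eta_n$ by continuity of the zeros of a polynomial. Let $P_l'$ be the orthogonal projection in $\cG$ onto $\cL_l'$. For $u\in\cL_n'$ the limit $\Phi_nu=\lim_lP_l'\cdots P_{n+1}'u$ exists, and $\|\Phi_nu-u\|_A\le2\eta_n\|u\|_A$. The spaces $\cL_n=\Phi_n\cL_n'$ increase, because $\Phi_n=\Phi_{n+1}P_{n+1}'$. They form a sequence in $\Lambda(A)$, and $\Spec_2(A,\cL_n)\to F$.
\end{proof}

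\begin{corollary}\label{always}
The set of points detected by every $(\cL_n)\in\Lambda(A)$ is $\Sigma$ if $A$ is thin, and is the closure of $\Sigma\setminus\cQ$ otherwise. For a self-adjoint operator with at least three points of essential spectrum it is the closure of $\sigma_\dis(A)$.
\end{corollary}
\begin{proof}
The stated sets are detected by Theorem \ref{quad} and Lemma \ref{thin}. If $A$ is thin, take $F=\Sigma$ in Theorem \ref{limit}. Otherwise let $F$ be the closure of $\Sigma\setminus\cQ$ together with any one of the infinitely many conjugate pairs in $\cQ$. For self-adjoint $A$ we have $\Sigma\setminus\cQ=\sigma_\dis(A)$, since points of the unit circle are extreme points of the disc.
\end{proof}

\begin{example}
Let $A$ be multiplication by the independent variable in $L^2(-1,1)$. Then $\cQ$ is the closed unit disc and $A$ is not thin. By Theorem \ref{limit} there is an increasing sequence $(\cL_n)\in\Lambda(A)$ with $\Spec_2(A,\cL_n)\to\{i,-i\}$. This limit is disjoint from $\sigma(A)$, which answers the final question in \cite{shar2}.
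\end{example}

\section{Eigenvalues Inside $\cQ$}
We can now give the exact range of \eqref{old}.

\begin{theorem}\label{range}
Let $\lambda\in\sigma_\dis(A)$ and $\overline\lambda\notin\sigma_\ess(A)$.
\begin{enumerate}
\item[(i)] $\dist[\lambda,\Spec_2(A,\cL_n)]\to0$ for every $(\cL_n)\in\Lambda(A)$ if and only if $\lambda\notin\cQ$ or $A$ is thin.
\item[(ii)] $\dist[\lambda,\Spec_2(A,\cL_n)]=\cO(\varepsilon_n)$ for every $(\cL_n)\in\Lambda(A)$ if and only if $\lambda\notin\cQ$ or $\sigma(A)$ lies on an orthogonal circle.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\lambda$ is isolated in $\Sigma$, (i) follows from Corollary \ref{always}. If $\lambda\in\cQ$, then $\kappa(\lambda)\in\cK\setminus\sigma_\ess(N)$ is not an extreme point of $\cK$, so $\lambda\notin\R$. Sufficiency in (ii) therefore follows from Theorem \ref{quad} and Lemma \ref{thin}.

In view of (i), it remains to disprove the linear estimate when $\lambda\in\cQ$, $A$ is thin, and $\sigma(A)$ lies on no orthogonal circle. Normalise so that $\kappa(\lambda)=0$ and $[-b,b]\subset\cK\subset\R$ with $0<b\le1$, and so that $Ny=\nu y$ for a unit vector $y$ and some $\nu$ with $\Im\nu>0$. Let $m=\dim\ker N$, and let $\cG'$ be the orthogonal complement of $\ker N\oplus\C y$. Fix $0<\eta<1$ and a finite-dimensional $\cE\subset\cG'$. By Lemma \ref{dec}(i) there is a trial space $\cL'\subset\cG'$ with $\delta_A(\cE,\cL')\le\eta$ and $0\notin\Omega(\cL')$.

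For an even $l\ge2m+2$ consider the matrix $H=(i\sgn(q-p))_{p,q=1}^l$. By \eqref{cot} its eigenvalues are $\cot\frac{(2j-1)\pi}{2l}$, $1\le j\le l$. These include $m+1$ pairs of opposite sign with modulus at most $\varrho=\tan\frac{(2m+1)\pi}{2l}$. Adding the two unit eigenvectors of each pair, we obtain a space of dimension $m+1$ on which the form of $H$ vanishes. It contains an $m$-dimensional subspace $U$ orthogonal to $\mathbf 1=(1,\dots,1)$. Thus
\[
\langle Hu,u\rangle=0,\qquad\|Hu\|\le\varrho\|u\|\qquad(u\in U).
\]
Fix $l$ so large that $15\varrho\le b\eta^{3/2}$.

Define $w$ in the open disc by $\xi(w)=(1-\eta)\nu$. For small $\tau>0$ put
\[
f=(\sqrt{\Im w},\sqrt\tau\,\mathbf 1)\in\C\oplus\C^l,\qquad\epsilon=\frac{5\tau\varrho}{b\sqrt\eta}.
\]
Let $X$ be the upper triangular matrix with diagonal $(w,i\tau,\dots,i\tau)$ and $\Im X=ff^*$. Its lower block is $\tau(H+i\mathbf 1\mathbf 1^*)$, and $Xu=X^*u=\tau Hu$ for $u\in U$. Let $J$ map $U$ isometrically onto $\ker N$ and vanish on $U^\perp$, and put
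\[
W_0u=(2/\Im\nu)^{1/2}\langle u,f\rangle y+(1-\epsilon^2)^{1/2}Ju.
\]
In the notation of Lemma \ref{realise},
\[
R=I+X^*X-\frac{2ff^*}{\Im\nu}-(1-\epsilon^2)J^*J,\qquad S=2X-\frac{2\nu ff^*}{\Im\nu}=S^*.
\]
As $\tau\to0$ we have $X\to w\oplus0$, $S\to0$ and $R+J^*J\to\eta(1+|w|^2)\oplus I$. For $u\in U$ we have $Ru=\epsilon^2u+X^*Xu$ and $Su=2\tau Hu$. Hence, for small $\tau$ and all unit vectors $u\in U$ and $v\in U^\perp$,
\[
\langle(bR\pm S)u,u\rangle\ge b\epsilon^2,\qquad|\langle(bR\pm S)u,v\rangle|\le3\tau\varrho,\qquad\langle(bR\pm S)v,v\rangle\ge\tfrac12b\eta.
\]
Since $\frac12b^2\epsilon^2\eta\ge9\tau^2\varrho^2$, it follows that $-bR\le S\le bR$.

Apply Lemma \ref{realise} with $\cF=\cL'\oplus\ker N\oplus\C y$ and with $\tau/2$ in place of $\eta$. We obtain a space $\cL''$ decoupled from $\cL'$. For small $\tau$ the sum $\cL=\cL'\oplus\cL''$ satisfies $\dist[0,\Omega(\cL)]\ge\tau/2$. By \eqref{close}, applied to the first coordinate vector and then to $u\in U$,
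\[
\dist_A[y,\cL]^2\le\eta,\qquad\delta_A(\ker N,\cL)^2\le1-\frac{1-\epsilon^2}{1+\tau^2\varrho^2}\le2\epsilon^2.
\]
Our choice of $l$ now gives
\[
\delta_A(\ker N,\cL)\le\eta\dist[0,\Omega(\cL)]\le\eta\dist[\lambda,\Spec_2(A,\cL)].
\]
Letting $\eta\to0$ while $\cE$ exhausts $\cG'$, we obtain a sequence in $\Lambda(A)$ for which the distance on the right is positive and is not $\cO(\varepsilon_n)$.
\end{proof}

In the case just treated, every trial sequence detects $\lambda$, but not always at a linear rate. We have not determined the worst possible rate in that case.

\begin{thebibliography}{99}
\bibitem{baos} I. Babu\v ska, J. Osborn, Eigenvalue problems, in \emph{Handbook of Numerical Analysis II}, North-Holland, 1991, 641--787.
\bibitem{bo} L. Boulton, Limiting set of second order spectra, Math. Comp. 75 (2006), 1367--1382.
\bibitem{bo2} L. Boulton, Non-variational approximation of discrete eigenvalues of self-adjoint operators, IMA J. Numer. Anal. 27 (2007), 102--121.
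\bibitem{boho} L. Boulton, A. Hobiny, On the convergence of the quadratic method, arXiv:1307.0313.
\bibitem{bost} L. Boulton, M. Strauss, On the convergence of second order spectra and multiplicity, Proc. R. Soc. A 467 (2011), 264--284.
\bibitem{da} E. B. Davies, Spectral enclosures and complex resonances for general self-adjoint operators, LMS J. Comput. Math. 1 (1998), 42--74.
\bibitem{gk} I. Gohberg, M. G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., 1970.
\bibitem{glr} I. Gohberg, P. Lancaster, L. Rodman, \emph{Matrix Polynomials}, Academic Press, 1982.
\bibitem{kah1} W. Kahan, Every $n\times n$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\le\|Z+Z^*\|(\log_2n+0.038)$, Proc. Amer. Math. Soc. 39 (1973), 235--241.
\bibitem{kah2} W. Kahan, Spectra of nearly Hermitian matrices, Proc. Amer. Math. Soc. 48 (1975), 11--17.
\bibitem{krla} M. G. Krein, H. Langer, On some mathematical principles in the linear theory of damped oscillations of continua I, II, Integral Equations Operator Theory 1 (1978).
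\bibitem{lesh} M. Levitin, E. Shargorodsky, Spectral pollution and second order relative spectra for self-adjoint operators, IMA J. Numer. Anal. 24 (2004), 393--416.
\bibitem{math} R. Mathias, The Hadamard operator norm of a circulant and applications, SIAM J. Matrix Anal. Appl. 14 (1993), 1152--1167.
\bibitem{pok1} A. Pokrzywa, Method of orthogonal projections and approximation of the spectrum of a bounded operator, Studia Math. 65 (1979), 21--29.
\bibitem{pok2} A. Pokrzywa, Method of orthogonal projections and approximation of the spectrum of a bounded operator II, Studia Math. 70 (1981).
\bibitem{pok3} A. Pokrzywa, Spectra of operators with fixed imaginary parts, Proc. Amer. Math. Soc. 81 (1981), 359--364.
\bibitem{shar} E. Shargorodsky, Geometry of higher order relative spectra and projection methods, J. Operator Theory 44 (2000), 43--62.
\bibitem{shar2} E. Shargorodsky, On the limit behaviour of second order relative spectra of self-adjoint operators, J. Spectr. Theory 3 (2013), 535--552.
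\bibitem{str} M. Strauss, The second order spectrum and optimal convergence, Math. Comp. 82 (2013), 2305--2325. Numbering follows arXiv:1309.0533.
\end{thebibliography}
\end{document}
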